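\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{Prop}{Proposition}

\begin{document}
\title{Material Loops Do Not Survive \\ Spontaneous Stochasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ``martingale hypothesis'' of Eyink proposes that the stochastic Kelvin Theorem of Constantin and Iyer persists at zero viscosity, for material loops which remain random in that limit. We prove that such loops do not exist. For any sequence of incompressible flows with bounded action, if the stochastically advected loops are tight, then the limiting flow is deterministic and no passive scalar dissipates anomalously. No uniform regularity of the velocity is assumed. The reason is a decoupling theorem: particles driven by the same Brownian motion are independent in every Markovian limit of their joint motion. Decoupling also follows, with a rate and without a Markov assumption, from the Kolmogorov and Obukhov-Corrsin bounds on second-order structure functions. In either case a single realization of a typical loop disintegrates into a cloud distributed by the one-particle transition probability. We also show that the circulation martingale can diverge when the loops do converge.
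\end{abstract}

\section{Introduction}

Kelvin's theorem is a statement about material loops, and it presupposes that they exist. For a smooth velocity this is no restriction. The theorem even extends to positive viscosity $\nu$. Constantin and Iyer \cite{CI} showed that if a loop is advected backward in time by a Navier-Stokes solution, and is shaken by a spatially uniform white noise of amplitude $\sqrt{2\nu}$, then its circulation is a martingale. Eyink \cite{E10} traced this law to the relabelling symmetry of a stochastic action.

The main motivation of \cite{E10} was the limit $\nu\to0$. Lagrangian trajectories in turbulence are expected to stay random in this limit. The phenomenon, called {\it spontaneous stochasticity}, was discovered in the Kraichnan model \cite{BGK,LJR02} and is equivalent to anomalous dissipation of passive scalars \cite{DE17}. Eyink \cite{E06,E07} conjectured that whole material lines behave in the same way. There should be a random process of volume-preserving maps, and a non-degenerate diffusion of continuous, fractal loops, whose circulations are martingales backward in time. He suspected that a line placed directly in a rough velocity would break into a cloud of particles, and he proposed to obtain the random loops by removing a regularization, such as an added white noise \cite{E07}. The Constantin-Iyer flows are the natural candidate, since they have the martingale property for every $\nu>0$. To our knowledge it has remained open whether this ``martingale hypothesis'' can be realized.

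In this paper we show that it cannot be realized in any spontaneously stochastic limit. Our main result is Proposition \ref{nogo}. If the advected loops remain continuous curves as $\nu\to0$, even up to reparametrization, then almost every particle moves deterministically in the limit. The only assumption on the velocities is that their action stays bounded. The hypothesis therefore fails in exactly the situation for which it was proposed.

We also identify what replaces the random loops. One might expect particles that feel the same noise to remain correlated. Proposition \ref{decouple} shows that they become independent whenever their joint motion has a Markovian limit. This includes every case in which the two-particle transition probabilities converge almost everywhere. Proposition \ref{spectral} reaches the same conclusion, for a given pair of times, from upper bounds of Kolmogorov type on the velocity and on passive scalars. Each arc of a typical loop then spreads, in a single realization, over the whole one-particle distribution (Proposition \ref{dust}). Two shorter results in Section 4 treat circulations when the loops do survive.

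For the Kraichnan model, Le Jan and Raimond \cite{LJR02,LJR04} proved that rough incompressible advection is described by Markov kernels and not by maps. Their arguments use a Gaussian velocity which is white in time, and they do not apply to a given solution of a fluid equation. Self-averaging of stochastic transport is known for noise whose correlation length tends to zero \cite{Gal}, whereas the noise here is perfectly correlated. The closest antecedent of Proposition \ref{decouple}, and the source of the idea, is Tsirelson's theorem that Brownian motions in the unitary group of a Hilbert space are generated by classical white noise \cite{T98,T04}. Our limits are neither unitary nor stationary. We use their loss of norm, which is the anomalous dissipation, as the measure that controls the fluctuations.

\section{The Decoupling Theorem}

We work on $\T^d=(\R/2\pi\Z)^d$, $d\geq2$, with normalized volume. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of real $L^2$. Let $\nu$ run through a sequence tending to zero, and let $u^\nu$ be smooth, non-random, divergence-free fields on $\T^d\times[0,T]$ with bounded action:
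\begin{equation}
A=\sup_\nu\int_0^T\|u^\nu(t)\|^2\,dt<\infty. \label{action}
\end{equation}
Navier-Stokes solutions with bounded initial energy satisfy (\ref{action}), but no equation for $u^\nu$ is needed until Section 4. Smoothness at fixed $\nu$ is a convenience, on which we comment in Section 5.

Let $W$ be a Brownian motion in $\R^d$, with law $\PP$ and expectation $\E$. The backward stochastic flow is defined for $s\leq t$ by
\begin{equation}
X^\nu_{t,s}(a)=a-\int_s^t u^\nu(X^\nu_{t,r}(a),r)\,dr+\sqrt{2\nu}\,(W(s)-W(t)). \label{sde}
\end{equation}
These maps are volume-preserving diffeomorphisms. They satisfy $X^\nu_{t,r}=X^\nu_{s,r}\circ X^\nu_{t,s}$ for $r\leq s\leq t$, and they are independent over disjoint time intervals. Volume preservation and (\ref{sde}) give
\begin{equation}
\E\int\dist(X^\nu_{t,s}(a),a)^2\,da\leq 2(t-s)\int_s^t\|u^\nu\|^2dr+4d\nu(t-s). \label{disp}
\end{equation}

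Define the random isometry $U^\nu_{t,s}f=f\circ X^\nu_{t,s}$ of $L^2(\T^d)$, and the one- and two-particle transition operators
\[
S^\nu_{t,s}=\E\,U^\nu_{t,s},\qquad R^\nu_{t,s}=\E\,[U^\nu_{t,s}\otimes U^\nu_{t,s}].
\]
They are contractions of $L^2(\T^d)$ and $L^2(\T^{2d})$. The function $\theta^\nu(t)=S^\nu_{t,s}f$ solves
\begin{equation}
\partial_t\theta^\nu+u^\nu\cdot\nabla\theta^\nu=\nu\triangle\theta^\nu,\qquad\theta^\nu(s)=f. \label{scalar}
\end{equation}
Its energy balance is the fluctuation-dissipation relation of \cite{DE17}:
\begin{equation}
\int\Var f(X^\nu_{t,s}(a))\,da=\|f\|^2-\|\theta^\nu(t)\|^2=2\nu\int_s^t\|\nabla\theta^\nu\|^2dr. \label{fdr}
\end{equation}
The sequence is {\it spontaneously stochastic} if (\ref{fdr}) fails to tend to zero for some $f$ and some $s<t$.

One realization of the flow defines a random probability measure on paths, $\Pi^\nu=\int\delta_{X^\nu_{T,\cdot}(a)}\,da$, which is a generalized flow in the sense of Brenier \cite{Br}. The law of $n$ particles with uniform labels and a common noise is $P^\nu_n=\E(\Pi^\nu)^{\otimes n}$. By (\ref{action}) and (\ref{sde}), each path is the sum of a term bounded in mean square in $H^1(0,T)$ and a term that vanishes uniformly. The laws $P_n^\nu$ are therefore tight for uniform convergence.

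We pass to a subsequence along which $P^\nu_2\to P_2$, and call the marginal $P_1$. (In general a subsequence is needed \cite{GGS}.) Writing $z$ for a pair of paths, volume preservation gives
\[
\la G,R^\nu_{t,s}F\ra=\int G(z(t))F(z(s))\,P^\nu_2(dz).
\]
Taking $F,G$ continuous and then using density, we see that $R^\nu_{t,s}$ and $S^\nu_{t,s}$ converge in the weak operator topology for all $s\leq t$. The limits $R_{t,s}$ and $S_{t,s}$ are contractions, they are weakly continuous in $(s,t)$, and $R_{t,s}(f\otimes1)=S_{t,s}f\otimes1$.

We say that the particles {\it decouple} on $[s,t]$ if $R_{t,s}=S_{t,s}\otimes S_{t,s}$. Set $\xi^\nu_f=U^\nu_{t,s}f-S_{t,s}f$. Since $\E\xi^\nu_f\rightharpoonup0$, we have
\begin{equation}
\E[\xi^\nu_f\otimes\xi^\nu_g]\rightharpoonup R_{t,s}(f\otimes g)-S_{t,s}f\otimes S_{t,s}g. \label{cov}
\end{equation}
By the Cauchy-Schwarz inequality, decoupling is thus equivalent to the {\it self-averaging} property
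\begin{equation}
\E\la U^\nu_{t,s}f-S_{t,s}f,\varphi\ra^2\to0\quad\mbox{for all }f,\varphi\in L^2(\T^d). \label{selfav}
\end{equation}
In particular, it suffices to show that the limit in (\ref{cov}) vanishes for $g=f$.

\begin{Prop}\label{decouple}
(i) If $R_{t,r}=R_{t,s}R_{s,r}$ for all $r\leq s\leq t$, then the particles decouple on every interval.

(ii) If $P_2$ is the law of a Markov process, then $\Pi^\nu\to P_1$ in probability, and $P^\nu_n\to P_1^{\otimes n}$ for every $n$.

(iii) The hypotheses of (i) and (ii) hold if $R^\nu_{t,s}\to R_{t,s}$ strongly for all $s<t$. This is the case if, for all $s<t$, the law of $(X^\nu_{t,s}(a),X^\nu_{t,s}(b))$ converges for almost every $(a,b)$.
\end{Prop}

\noindent{\it Proof:} (i) We treat the interval $[0,T]$; the argument for a subinterval is identical. Fix $f\in L^2$ and put $\theta_t=S_{t,0}f$. The composition law for $R$ implies that $\theta_t=S_{t,s}\theta_s$, so $\|\theta_t\|^2$ is non-increasing. It is also lower semicontinuous, because $\theta_t$ is weakly continuous, and hence it is right-continuous. There is therefore a finite measure $\mu$ on $(0,T]$ with
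\[
\mu((s,t])=\|\theta_s\|^2-\|\theta_t\|^2 .
\]
It may have atoms.

The correlation created between times $s$ and $t$ is
\[
Q_{s,t}=R_{t,s}(\theta_s\otimes\theta_s)-\theta_t\otimes\theta_t .
\]
By (\ref{cov}) it is the weak limit of $\E[\xi^\nu\otimes\xi^\nu]$, where $\xi^\nu=U^\nu_{t,s}\theta_s-\theta_t$. We need two bounds on it. First, since $U^\nu_{t,s}$ is an isometry,
\begin{equation}
\|Q_{s,t}\|\leq\liminf_{\nu\to0}\E\|\xi^\nu\|^2
=\|\theta_s\|^2-2\la S_{t,s}\theta_s,\theta_t\ra+\|\theta_t\|^2=\mu((s,t]). \label{Qall}
\end{equation}

Second, very little of $Q_{s,t}$ lies at low wavenumbers. Let $L_N$ be the orthogonal projection of $L^2(\T^d)$ onto wavenumbers $|k|\leq N$. Let $e_i$ be an orthonormal basis of its range, and set ${\cal L}_N=L_N\otimes L_N$. We have $L_N\E\xi^\nu\to0$, and a variance is at most the mean-square distance from any constant. Hence
\[
\|{\cal L}_NQ_{s,t}\|\leq\liminf_{\nu\to0}\E\|L_N\xi^\nu\|^2
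\leq\liminf_{\nu\to0}\sum_i\E\la U^\nu_{t,s}\theta_s-\theta_s,e_i\ra^2 .
\]
The isometry moves the increment onto the smooth function:
\[
\la U^\nu_{t,s}\theta_s-\theta_s,e_i\ra^2=\la U^\nu_{t,s}\theta_s,e_i-U^\nu_{t,s}e_i\ra^2
\leq\|f\|^2\|\nabla e_i\|_\infty^2\int\dist(X^\nu_{t,s}(a),a)^2da .
\]
Take a partition $0=t_0<\dots<t_m=T$ of mesh $\delta$ and write $Q_k=Q_{t_{k-1},t_k}$. Summing over $k$ and using (\ref{disp}), we obtain
\begin{equation}
\sum_k\|{\cal L}_NQ_k\|\leq C_NA\|f\|^2\delta , \label{Qlow}
\end{equation}
where $C_N$ depends only on $N$ and $d$.

The composition law gives the telescoping sum
\[
D:=R_{T,0}(f\otimes f)-\theta_T\otimes\theta_T=\sum_{k=1}^mR_{T,t_k}Q_k .
\]
Fix $G\in L^2(\T^{2d})$ with $\|G\|\leq1$. Put $G_t=R_{T,t}^*G$ and $r_N(t)=\|G_t-{\cal L}_NG_t\|\leq1$. By (\ref{Qall}) and (\ref{Qlow}),
\begin{equation}
|\la G,D\ra|\leq C_NA\|f\|^2\delta+\int_{(0,T]}r_N(\tau^+)\,\mu(d\tau), \label{key}
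\end{equation}
where $\tau^+$ is the first partition point not less than $\tau$.

Now $r_N(t)^2=\|G_t\|^2-\|{\cal L}_NG_t\|^2$. The second term is continuous in $t$, since ${\cal L}_N$ has finite rank. The first is non-decreasing, since $G_s=R^*_{t,s}G_t$ for $s\leq t$, so it has at most countably many jumps. Choose nested partitions, with mesh tending to zero, whose union contains the jump points. Then $r_N(\tau^+)\to r_N(\tau)$ for every $\tau$: at a jump point $\tau^+=\tau$ eventually, and at any other point $r_N$ is continuous. Dominated convergence in (\ref{key}) gives
\[
|\la G,D\ra|\leq\int r_N\,d\mu .
\]
Finally, $r_N(\tau)\to0$ as $N\to\infty$ for each $\tau$. Thus $D=0$, which proves (i).

(ii) Under $P_2$, the function $R_{t,s}F(z(t))$ is the conditional expectation of $F(z(s))$ given $z(t)$. The Markov property is then equivalent to the formula
\begin{equation}
\int\prod_{i=0}^mF_i(z(t_i))\,P_2(dz)
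=\big\la F_m,R_{t_m,t_{m-1}}\big(F_{m-1}\cdots R_{t_2,t_1}(F_1R_{t_1,t_0}F_0)\big)\big\ra \label{fdd}
\end{equation}
for all $t_0<\dots<t_m$ and continuous $F_i$. It implies the composition law, so (i) applies. For $F_i=f_i\otimes g_i$ the right side of (\ref{fdd}) therefore factorizes, and $P_2=P_1\otimes P_1$. For any bounded continuous functional $\Phi$ of a path, it follows that $\E(\int\Phi\,d\Pi^\nu-\int\Phi\,dP_1)^2\to0$. This gives both assertions.

(iii) Formula (\ref{fdd}) holds for $P_2^\nu$ and $R^\nu$, by independence of increments. Products of uniformly bounded, strongly convergent operators converge strongly, so it passes to the limit. If the two-particle laws converge almost everywhere, then $R^\nu_{t,s}F$ converges boundedly almost everywhere for continuous $F$. Strong convergence follows by density. $\Box$

\vspace{.2in}

Some hypothesis is needed for decoupling. Take $\nu=n^{-2}$ and the exact Navier-Stokes solutions $u^\nu=(e^{-t}\cos nx_2,0,0)$. (A similar shear is used for another purpose in \cite{Mah}.) Solving (\ref{sde}) gives
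\[
\int e^{i(X^\nu_{T,0}(a)-a)_1}da\to J_0(|\zeta|),\qquad
\zeta=\int_0^Te^{-r}e^{i\sqrt2(W_2(r)-W_2(T))}dr ,
\]
with $J_0$ the Bessel function. The limit is random, so (\ref{selfav}) fails. Here the limiting motion is not Markovian, because each particle remembers a phase that is stored at a vanishing length-scale.

The next result replaces the Markov property by bounds on quantities that are routinely measured. For a function $g$ on $\T^d$, set
\[
[g]_\alpha=\sup_{h\neq0}|h|^{-\alpha}\|g(\cdot+h)-g\| .
\]
This is finite when the second-order structure function of $g$ is $O(|h|^{2\alpha})$.

\begin{Prop}\label{spectral}
Let $\alpha,\beta\in(0,1]$ satisfy $\alpha+2\beta\geq1$. Let $f$ be smooth, let $\theta^\nu(t)=S^\nu_{t,0}f$, and put
\[
M_\nu=\int_0^T[u^\nu(t)]_\alpha\,[\theta^\nu(t)]_\beta^2\,dt .
\]
Then, for $\nu\leq1/2$ and $\|\varphi\|_\infty\leq1$,
\begin{equation}
\Var\la U^\nu_{T,0}f,\varphi\ra\leq C\Big(\frac{M_\nu}{\sqrt{\log(1/\nu)}}+(1+T)\,\nu^{1/3}\|f\|_{H^1}^2\Big), \label{rate}
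\end{equation}
with $C=C(d,\alpha,\beta)$. In particular, the particles decouple on $[0,T]$ if $\sup_\nu M_\nu<\infty$ for a set of smooth $f$ that is dense in $L^2$.
\end{Prop}

\noindent{\it Proof:} We drop the index $\nu$. Let $\psi_r=\varphi\circ X_{T,T-r}^{-1}$, so that $|\psi_r|\leq1$, and let $B_r=W(T-r)-W(T)$. All fields paired with $\psi_r$ are evaluated at time $T-r$. For smooth $g$, Ito's formula and volume preservation give
\begin{equation}
d\la g,\psi_r\ra=-\la\partial_tg+u\cdot\nabla g-\nu\triangle g,\psi_r\ra\,dr+\sqrt{2\nu}\,\la\nabla g,\psi_r\ra\cdot dB_r . \label{ito}
\end{equation}
With $g=\theta$, this shows that the variance in (\ref{rate}) equals
\[
V=2\nu\,\E\int_0^T|\la\nabla\theta,\psi_r\ra|^2dr .
\]

Choose an even Schwartz function $\eta$ with $0\leq\hat\eta\leq1$ and $\hat\eta=1$ on the unit ball. For an integer $J\geq1$ set $\eta_J=2^{Jd}\eta(2^J\cdot)$ and
\[
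\theta_J=\eta_J*\theta,\qquad c_J=u\cdot\nabla\theta_J-\eta_J*(u\cdot\nabla\theta),\qquad
y_J(r)=\la\theta-\theta_J,\psi_r\ra .
\]
By (\ref{ito}), $dy_J=\la c_J,\psi_r\ra dr+\sqrt{2\nu}\la\nabla(\theta-\theta_J),\psi_r\ra\cdot dB_r$. Ito's formula for $y_J^2$ then yields
\[
2\nu\,\E\int_0^T|\la\nabla(\theta-\theta_J),\psi_r\ra|^2dr\leq\E\,y_J(T)^2+2\,\E\int_0^T|y_J|\,\|c_J\|_{L^1}dr .
\]
Since $|y_J(T)|\leq C2^{-J}\|\nabla f\|$ and $\|\nabla\theta_J\|\leq C2^J\|f\|$, we conclude that
\begin{equation}
V\leq C(4^{-J}+\nu T4^J)\|f\|_{H^1}^2+4\,\E\int_0^T|y_J|\,\|c_J\|_{L^1}dr . \label{flux}
\end{equation}

The commutator is estimated as in \cite{CET}. Incompressibility gives
\[
c_J(x)=\int\nabla\eta_J(h)\cdot\big(u(x)-u(x-h)\big)\big(\theta(x-h)-\theta(x)\big)\,dh ,
\]
so that $\|c_J\|_{L^1}\leq C2^{J(1-\alpha-\beta)}[u]_\alpha[\theta]_\beta$.

Let $g^{(j)}$ denote the part of $g$ with wavenumbers $2^j\leq|k|<2^{j+1}$. Averaging $\|\theta(\cdot+h)-\theta\|^2$ over $|h|\leq2^{-j}$ shows that $\|\theta^{(j)}\|\leq C2^{-j\beta}[\theta]_\beta$. Hence
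\[
|y_J(r)|\leq C2^{-J\beta}[\theta]_\beta\,b_J(r),\qquad b_J(r)=\sum_{j\geq J}2^{-(j-J)\beta}\|\psi_r^{(j)}\| .
\]
As $\alpha+2\beta\geq1$, the integrand in (\ref{flux}) is at most $C[u]_\alpha[\theta]_\beta^2\,b_J$.

We gain by averaging over scales. Since $\sum_j\|\psi^{(j)}_r\|^2\leq1$, the convolution inequality for sequences gives $\sum_Jb_J(r)^2\leq C$ for every $r$ and every realization. The average of $b_J(r)$ over $n\leq J<2n$ is therefore at most $Cn^{-1/2}$. Averaging (\ref{flux}) over this range,
\[
V\leq C(4^{-n}+\nu T16^n)\|f\|_{H^1}^2+CM_\nu\,n^{-1/2}.
\]
The choice $n=\lceil\frac16\log_2(1/\nu)\rceil$ gives (\ref{rate}). Property (\ref{selfav}) then follows from $S^\nu_{T,0}f\rightharpoonup S_{T,0}f$ and density. $\Box$

\vspace{.2in}

The Kolmogorov and Obukhov-Corrsin values $\alpha=\beta=1/3$ lie on the line $\alpha+2\beta=1$, which the proposition includes. The same proof accommodates a more intermittent scalar. Let $[\theta]'_{\beta'}$ be the analogous seminorm of order $\beta'\in(0,1]$ in $L^1$. Then $|y_J|\leq C2^{-J\beta'}[\theta]'_{\beta'}$. If $\alpha+\beta+\beta'>1$ and $\int[u]_\alpha[\theta]_\beta[\theta]'_{\beta'}dt$ is bounded, (\ref{flux}) shows that $V$ vanishes like a power of $\nu$.

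\section{The Fate of Material Loops}

A single loop has zero volume, so we consider typical loops. Parametrize loops by $\sigma\in\R/2\pi\Z$, with $d\sigma$ normalized. Fix any probability law $\Lambda$ on smooth loops $\gamma$ which is invariant under translations of $\T^d$, and for which $\gamma(\sigma)-\gamma(\sigma')$ has a density whenever $\sigma\neq\sigma'$. For example, one may take
\[
\gamma(\sigma)=a+\gamma_0(\sigma)+b\cos\sigma+c\sin\sigma ,
\]
where $\gamma_0$ is any smooth loop, $a$ is uniform on $\T^d$, and $b,c$ are uniform in an arbitrarily small ball, all independent. The loop is chosen independently of $W$.

For a continuous loop $\ell$, let $N_\varepsilon(\ell)$ be the least number of arcs, each with image of diameter at most $\varepsilon$, into which $\ell$ can be cut. This number does not depend on the parametrization. It is bounded on compact sets of loops, whether or not one allows reparametrizations \cite{AB}. We say that {\it loops survive} if, for all $s<t$ and $\varepsilon>0$, the variables $N_\varepsilon(X^\nu_{t,s}\circ\gamma)$ are bounded in probability under $\Lambda\otimes\PP$ as $\nu\to0$.

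The martingale hypothesis requires at least this much. Indeed, if $X^\nu_{t,s}\circ\gamma$ converges in law to a continuous loop for each smooth $\gamma$, then loops survive, by dominated convergence in $\gamma$. The limit loops may have any fractal dimension.

The next statement concerns the original sequence, and assumes nothing about the velocities beyond (\ref{action}).

\begin{Prop}\label{nogo}
If loops survive, then the sequence is not spontaneously stochastic. That is, for all $s<t$ and $f\in L^2$, the solution of (\ref{scalar}) satisfies
\begin{equation}
2\nu\int_s^t\|\nabla\theta^\nu\|^2dr=\int\Var f(X^\nu_{t,s}(a))\,da\to0 . \label{noanom}
\end{equation}
Moreover, along a subsequence and for all $s<t$, the maps $X^\nu_{t,s}$ converge in $L^2(\PP\otimes da)$ to non-random volume-preserving maps $X_{t,s}$.
\end{Prop}

\noindent{\it Proof:} Take any subsequence along which $P_2^\nu$ converges. Fix $s<t$ and omit these indices. For small $h>0$, let $\rho_h$ be the density of $\gamma(\sigma+h)-\gamma(\sigma)$ under $\Lambda\otimes d\sigma$, and define
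\[
K_hg(a)=\int g(a+z)\rho_h(z)\,dz .
\]
This is a contraction of $L^2$. It is compact, because the Fourier coefficients of $\rho_h$ tend to zero.

By translation invariance, $\gamma(\sigma)$ is uniform and independent of the chord $\gamma(\sigma+h)-\gamma(\sigma)$. For Lipschitz $f$, Jensen's inequality therefore gives
\begin{align*}
\E\|U^\nu f-K_hU^\nu f\|^2
&\leq\E\int\Lambda(d\gamma)\int d\sigma\,\big|f(X^\nu(\gamma(\sigma+h)))-f(X^\nu(\gamma(\sigma)))\big|^2\\
&\leq C_f\Big(\varepsilon^2+\E\int\Lambda(d\gamma)\min\{1,hN_\varepsilon(X^\nu\circ\gamma)\}\Big).
\end{align*}
The second line holds because $\sigma$ and $\sigma+h$ lie in a common arc, except for a set of $\sigma$ of measure at most $hN_\varepsilon$. Since loops survive and $\varepsilon$ is arbitrary,
\begin{equation}
\lim_{h\to0}\limsup_{\nu\to0}\E\|U^\nu f-K_hU^\nu f\|^2=0 . \label{compact}
\end{equation}
This extends to all $f\in L^2$, because $U^\nu$ is an isometry.

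Next we have
\[
\|(1-K_h\otimes K_h)R^\nu(f\otimes g)\|\leq\|g\|\,\E\|U^\nu f-K_hU^\nu f\|+\|f\|\,\E\|U^\nu g-K_hU^\nu g\| .
\]
The compact operator $K_h\otimes K_h$ turns weak convergence into strong convergence. With (\ref{compact}), this shows that $R^\nu(f\otimes g)$ converges strongly. Hence $R^\nu_{t,s}\to R_{t,s}$ strongly for all $s<t$. By Proposition \ref{decouple} the particles decouple, and (\ref{selfav}) holds.

Let $\xi^\nu=U^\nu f-Sf$, so that $\|\xi^\nu\|\leq2\|f\|$. Approximating $K_h$ in norm by operators of finite rank, we find from (\ref{selfav}) that $\E\|K_h\xi^\nu\|^2\to0$ for each $h$. On the other hand, weak lower semicontinuity gives
\[
\|Sf-K_hSf\|^2\leq\liminf_{\nu\to0}\E\|U^\nu f-K_hU^\nu f\|^2 .
\]
By (\ref{compact}), $\limsup_\nu\E\|\xi^\nu-K_h\xi^\nu\|^2$ therefore vanishes as $h\to0$. Combining the two facts,
\begin{equation}
\E\|f\circ X^\nu-Sf\|^2\to0 . \label{strong}
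\end{equation}
This implies (\ref{noanom}) along the subsequence. Every subsequence contains one of the kind considered, so (\ref{noanom}) holds for the whole sequence. Finally, (\ref{strong}) with $f=\cos a_j$ and $f=\sin a_j$ shows that $X^\nu$ converges to a non-random map, which preserves volume because each $X^\nu$ does. $\Box$

\vspace{.2in}

Since $\gamma(\sigma)$ is uniform, along this subsequence $X^\nu_{t,s}(\gamma(\sigma))\to X_{t,s}(\gamma(\sigma))$ in probability for each $\sigma$. Any uniform limit of the loops is thus a function of $\gamma$ alone. A non-degenerate diffusion of parametrized material loops never arises as a zero-viscosity limit of (\ref{sde}).

Conversely, one anomalously dissipated scalar is enough to destroy the loops for some pair of times. This happens, for instance, for the smooth solutions of the forced Navier-Stokes equation constructed by Bru\`e and De Lellis \cite{BDL}, whose third velocity component is such a scalar.

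When the particles decouple, we can describe the limit of a loop completely. Return to a subsequence with $P_2^\nu\to P_2$. Write $S_{t,s}f(a)=\int f(x)\,p(a,dx)$, where $p$ is the conditional law under $P_1$ of the position at time $s$ given the position at time $t$. Let $Z_\varepsilon$ be the set of $a$ for which the support of $p(a,\cdot)$ has diameter greater than $\varepsilon$.

\begin{Prop}\label{dust}
Suppose that the particles decouple on $[s,t]$. Then, for every continuous function $g(\sigma,x)$,
\begin{equation}
\int g\big(\sigma,X^\nu_{t,s}(\gamma(\sigma))\big)\,d\sigma\to\int\!\!\int g(\sigma,x)\,p(\gamma(\sigma),dx)\,d\sigma
\quad\mbox{in }L^2(\Lambda\otimes\PP). \label{cloud}
\end{equation}
On the event that $\gamma^{-1}(Z_\varepsilon)$ has positive measure, $N_\varepsilon(X^\nu_{t,s}\circ\gamma)\to\infty$ in probability. Furthermore, if $k_\delta$ is the uniform probability density on the ball $|h|<\delta$, then for $f\in L^2$
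\begin{equation}
\lim_{\delta\to0}\lim_{\nu\to0}\ \frac12\int k_\delta(h)\,\E\|f(X^\nu_{t,s}(\cdot+h))-f(X^\nu_{t,s})\|^2dh=\|f\|^2-\|S_{t,s}f\|^2 . \label{rich}
\end{equation}
\end{Prop}

\noindent{\it Proof:} By the Stone-Weierstrass theorem it suffices to prove (\ref{cloud}) for $g=\chi(\sigma)f(x)$. The mean square of the difference of its two sides is then
\[
\int\!\!\int\chi(\sigma)\chi(\sigma')\Big[\int\!\!\int\rho_{\sigma\sigma'}(a,b)\,\E[\xi^\nu_f(a)\xi^\nu_f(b)]\,da\,db\Big]d\sigma\,d\sigma' ,
\]
where $\rho_{\sigma\sigma'}\in L^1(\T^{2d})$ is the joint density of $\gamma(\sigma)$ and $\gamma(\sigma')$. The functions $\E[\xi^\nu_f\otimes\xi^\nu_f]$ are uniformly bounded, and they tend weakly to zero by (\ref{cov}). The bracket therefore tends boundedly to zero for $\sigma\neq\sigma'$. This proves (\ref{cloud}).

Every subsequence has a further one along which, almost surely, (\ref{cloud}) holds for all $g$. Fix such an outcome, and suppose that $N_\varepsilon$ stays bounded for infinitely many $\nu$. Extracting again, we may assume that the arcs converge to finitely many arcs $I_i$, and that their images converge in Hausdorff distance to sets $E_i$ of diameter at most $\varepsilon$. The measure $p(\gamma(\sigma),dx)\,d\sigma$ is then carried by $\bigcup_iI_i\times E_i$, so $\gamma^{-1}(Z_\varepsilon)$ is a null set. This proves the second assertion.

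Expanding the square, the expression under the limits in (\ref{rich}) equals
\[
\|f\|^2-\int\!\!\int k_\delta(b-a)\,R^\nu_{t,s}(f\otimes f)(a,b)\,da\,db .
\]
As $\nu\to0$ it tends to $\|f\|^2-\la k_\delta*S_{t,s}f,S_{t,s}f\ra$. Letting $\delta\to0$ gives (\ref{rich}). $\Box$

\vspace{.2in}

The right side of (\ref{cloud}) does not depend on $W$. Thus every arc, however short, becomes the same cloud in every realization. Formula (\ref{rich}) identifies two common definitions of spontaneous stochasticity. Its left side measures the separation of neighboring particles in one realization, as in Richardson dispersion. Its right side is the variance of a single particle under the limit law $p$. If $S^\nu_{t,s}f$ converges strongly, both equal the limit of the dissipation (\ref{fdr}).

\section{Circulations and the Zero-Viscosity Limit}

Now let $u^\nu$ solve the unforced Navier-Stokes equation with viscosity $\nu$, and let
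\[
\Gamma^\nu_{t,s}(\gamma)=\oint_{X^\nu_{t,s}\circ\gamma}u^\nu(x,s)\cdot dx .
\]
The stochastic Kelvin Theorem \cite{CI} states that, for smooth solutions and all $s<t$,
\begin{equation}
\oint_\gamma u^\nu(x,t)\cdot dx=\E\,\Gamma^\nu_{t,s}(\gamma). \label{kelvin}
\end{equation}
By Proposition \ref{nogo}, the martingale hypothesis can hold only when the limiting flow is deterministic. If the limiting circulation is a function of the limiting parametrized loop and velocity, it is then non-random. The martingale property reduces in that case to the classical Kelvin Theorem. We add two observations about this remaining possibility. The first is that convergence of the loops does not imply convergence of their circulations.

\begin{Prop}\label{diverge}
Let $0<\alpha<1/2$, and consider on $\T^3$ the Navier-Stokes solutions
\[
u^\nu=(0,0,w^\nu(x_1,t)),\qquad w^\nu(x,t)=\sum_{j\geq0}2^{-j\alpha}e^{-\nu4^jt}\cos(2^jx),
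\]
which have a common initial datum in $C^\alpha$. Let $0<s<T$, and let $\gamma$ be a smooth loop with winding number $m\neq0$ in the $x_1$-direction. Then $X^\nu_{T,s}\circ\gamma$ converges uniformly, almost surely, to a non-random loop. Nevertheless there is $c>0$ such that, for all small $\nu$,
\[
\PP\big(|\Gamma^\nu_{T,s}(\gamma)|\geq c\,\nu^{\alpha-1/2}\big)\geq c .
\]
\end{Prop}

\noindent{\it Proof:} The nonlinear term vanishes and $w^\nu$ solves the heat equation, so $u^\nu$ is a solution, smooth for $t>0$. Put $b(r)=\sqrt{2\nu}(W_1(r)-W_1(T))$. Then
\[
X^\nu_{T,s}(a)=a+\sqrt{2\nu}(W(s)-W(T))-\Big(0,0,\int_s^Tw^\nu(a_1+b(r),r)\,dr\Big).
\]
The loops converge because $w^\nu$ tends uniformly to its continuous initial datum. The circulation is
\[
\oint w^\nu(\gamma_1+b(s),s)\,d\gamma_3-m\int_s^T\!\!\int_0^{2\pi}w^\nu(x+b(s),s)\,\partial_xw^\nu(x+b(r),r)\,dx\,dr .
\]
The first term is bounded uniformly in $\nu$. By orthogonality the remainder equals $\pi m\,\Xi$, where
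\[
\Xi=\sum_{j\geq0}2^{j(1-2\alpha)}\int_s^Te^{-\nu4^j(s+r)}\sin\big(2^j(b(r)-b(s))\big)\,dr .
\]
Summing absolute values gives $|\Xi|\leq C\nu^{\alpha-1/2}$.

For centered, jointly Gaussian variables $Y,Y'$ one has
\[
\E[\sin Y\sin Y']=e^{-(\E Y^2+\E Y'^2)/2}\sinh\E[YY'] .
\]
All covariances that occur here are nonnegative, so all terms in the expansion of $\E\,\Xi^2$ are nonnegative. Keep only the diagonal term with $1\leq\nu4^j<4$. It is at least
\[
\nu^{2\alpha-1}e^{-24T}\int_s^T\!\!\int_s^T2\min\{r-s,r'-s\}\,dr\,dr' .
\]
Thus $\nu^{1/2-\alpha}\,\Xi$ is uniformly bounded and has second moment bounded below, which proves the claim. $\Box$

\vspace{.2in}

For these solutions, which include the Kolmogorov exponent $\alpha=1/3$, the circulation martingale has no limit in law along any subsequence. The exponent $1/2$ is the one above which the flux of circulation around a smooth loop is known to vanish \cite{E06}.

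The second observation concerns the proposal in \cite{E06} to define the limiting circulation as a Young integral \cite{Y}. For a $C^h$ velocity and a $C^\kappa$ loop, Young's condition is $\kappa(1+h)>1$. It requires $\kappa>3/4$ when $h\leq1/3$. That much regularity already excludes anomalous dissipation of energy. Below, $|X|_\kappa$ is the H\"older seminorm, over distances at most $2$, of the lift of $X$ to $\R^d$.

\begin{Prop}\label{young}
Let $u^\nu$ be smooth Navier-Stokes solutions on $[0,T]$ with a common smooth datum $u_0$. If $\sup_{\nu,t}\E|X^\nu_{t,0}|_\kappa^2<\infty$ for some $\kappa\in(2/3,1)$, then $\nu\int_0^T\|\nabla u^\nu\|^2dt\to0$.
\end{Prop}

\noindent{\it Proof:} Let $\gamma$ be a circle of radius $\rho\leq1$. A constant vector has no circulation around the contractible loop $X^\nu_{t,0}\circ\gamma$, so we may subtract from $u_0$ its value at one point of that loop. Since $2\kappa>1$, Young's inequality for Stieltjes integrals \cite{Y} then gives
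\[
|\Gamma^\nu_{t,0}(\gamma)|\leq C\|\nabla u_0\|_\infty\,|X^\nu_{t,0}|_\kappa^2\,\rho^{2\kappa}.
\]
By (\ref{kelvin}) and Stokes' theorem, the flux of the vorticity $\omega^\nu(t)$ through any disc of radius $\rho$ is at most $C\rho^{2\kappa}$.

Let $\phi_\ell$ be a radially decreasing mollifier supported in the ball of radius $\ell\leq1$. On each plane parallel to two coordinate axes, it is a superposition of indicators of discs of radius at most $\ell$, with total weight at most $C\ell^{-d}$. Integrating over the other $d-2$ variables gives $\|\phi_\ell*\omega^\nu(t)\|_\infty\leq C\ell^{2\kappa-2}$. Hence $\omega^\nu(t)$ is bounded in $B^{2\kappa-2}_{\infty,\infty}$, and $u^\nu(t)$ is bounded in $C^h$ with $h=2\kappa-1>1/3$, uniformly in $t$ and $\nu$.

For fixed smooth data, a uniform bound in $L^3(0,T;B^h_{3,\infty})$ implies that the total dissipation is $O(\nu^{(3h-1)/(1+h)})$ \cite{DE19}. This tends to zero. $\Box$

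\section{Final Remarks}

Propositions \ref{decouple}, \ref{nogo} and \ref{dust} use only equation (\ref{sde}), the bound (\ref{action}), volume preservation, the composition rule and independence of increments. These properties hold for H\"older continuous divergence-free fields \cite{FGP}. Loops therefore do not survive in the anomalously diffusive flows of Armstrong and Vicol \cite{AV}, nor in the weak Euler solutions of Burczak, Sz\'ekelyhidi and Wu \cite{BSW}. The same properties hold almost everywhere for Leray solutions, as one sees by applying the theory of DiPerna and Lions \cite{DL} to $u^\nu(x+\sqrt{2\nu}W(t),t)$ for each path $W$. The diameters in the definition of $N_\varepsilon$ are then essential diameters.

We have not proved that unforced Navier-Stokes turbulence is spontaneously stochastic. That is the premise of the martingale hypothesis, and our result is that the premise excludes the conclusion. Nor have we excluded weaker formulations, in which one averages the loops as currents before letting $\nu\to0$. Such a law would no longer be a conservation law along random material curves.

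On the other hand, our results support the analogy drawn in \cite{E10} with Brenier's generalized flows. A probability measure on single paths does not describe material lines, and for this reason a measure on histories of maps was proposed in \cite{E06}. Proposition \ref{decouple} shows that, in a Markovian limit, the measure on single paths already determines the joint motion of any number of particles. It would be very useful to know whether the Navier-Stokes dynamics enforces this Markov property for strongly convergent initial data. For general bounded velocities it can fail, since a scalar that has been mixed to infinitely fine scales may later be unmixed \cite{HT}.

\end{document}
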